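\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\n}{\mathfrak n}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abn}{\mathrm{Abn}}
\newcommand{\de}{\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sub-Finsler balls and growth beyond step 2]{Euclidean regularity of sub-Finsler balls and growth of nilpotent groups beyond step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

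\begin{abstract}
We study finitely generated nilpotent groups in which the third term of the lower central series has rank one. For every generating set, we prove that the ball of radius $n$ has $cn^Q+O(n^{Q-1})$ elements, and that the word length is at bounded mean distance from the limit sub-Finsler distance. The proof rests on a quantitative Sard theorem in step $2$. That theorem also shows that every sub-Finsler distance on a Carnot group of step $2$ is of Euclidean class $W^{1,p}_{\mathrm{loc}}$ for $p<3$ and has rectifiable spheres. Finally, we disprove a Lipschitz estimate conjectured by Le Donne and Nalon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A main reason to study sub-Finsler spheres from the Euclidean point of view is the growth of nilpotent groups. Let $\Gamma$ be a nilpotent group with a finite symmetric generating set $S\ni1$ and word length $|\cdot|_S$. Pansu \cite{Pansu} proved that the rescaled Cayley graphs converge to a Carnot group with a polyhedral sub-Finsler distance, and that $\#S^n\sim cn^Q$ for some $c>0$ and an integer $Q$. It is a folklore conjecture, stated by Breuillard and Le Donne \cite{BLD}, that
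\begin{equation}\label{growth}
\#S^n=cn^Q+O(n^{Q-1}).
\end{equation}
Stoll \cite{Stoll} proved \eqref{growth} in nilpotency class $2$. In class $3$, the error term obtained in \cite{BLD} is $O(n^{Q-2/9})$; see also \cite{Gianella}. For sub-Riemannian Lie groups of step $2$, see \cite{LNNR}.

The difficulty comes from abnormal geodesics. Near them the limit distance need not be Euclidean Lipschitz, and already in class $2$ two asymptotic word lengths may differ by $\sqrt n$ on the ball of radius $n$, see \cite{BLD}. Our main result extends Stoll's theorem to a family of groups of class $3$ with no bound on the rank. It also shows that such large differences are rare. We write $d(\gamma)$ for the limit distance from the identity to $\gamma$, see Section~\ref{sec:words}.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated nilpotent group such that $[\Gamma,[\Gamma,\Gamma]]$ has Hirsch length one. Then \eqref{growth} holds for every finite symmetric generating set $S\ni 1$. Moreover,
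\begin{equation}\label{mean}
\sup_{n}\ \frac1{\#S^n}\sum_{\gamma\in S^n}\bigl|\,|\gamma|_S-d(\gamma)\bigr|<\infty .
\end{equation}
\end{theorem}

Together with Stoll's theorem, this gives \eqref{growth} for all central extensions by $\Z$ of groups of class $2$. In particular, it covers all torsion-free groups of class $3$ with cyclic centre. The error term is optimal, see Remark~\ref{optimal}.

On the geometric side, call a hypersurface of a manifold of dimension $k+1$ \emph{Euclidean rectifiable} if, for a Riemannian metric, it is countably $\mathcal H^k$-rectifiable and has finite $\mathcal H^k$-measure. Le Donne and Nalon \cite{LN} proved that sub-Finsler spheres in free-Carnot groups of step $2$ have this property, and conjectured the same for all Carnot groups \cite[Conjecture~1.4]{LN}. Our tools give the following.

\begin{theorem}\label{regularity}
Let $\G$ be a sub-Finsler Carnot group with strata $V_1,V_2,\dots$, let $d$ be the distance from the identity, and let $B=\{d\le1\}$. Fix a Euclidean norm in exponential coordinates.
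\begin{enumerate}
\item Suppose that $\G$ has step $2$, with an arbitrary norm. Then $d\in W^{1,p}_{\mathrm{loc}}$ for every $1\le p<3$, and
\[
\vol\{g\in B:|\nabla d(g)|>t\}\le Ct^{-3}(\log t)^{\dim V_2}\qquad\text{for }t\ge2 .
\]
The spheres of $\G$ are Euclidean rectifiable.
\item Suppose that $\G$ has step $3$, that $\dim V_3=1$, and that the norm is polyhedral. Then $\vol\{g:0<\dist(g,B)<\eps\}\le C\eps$ for $0<\eps\le1$, where $\dist$ is the Euclidean distance. In particular, $B$ has finite Euclidean perimeter.
\end{enumerate}
\end{theorem}

Le Donne and Nalon proposed to reach all groups of step $2$ through a pointwise estimate \cite[Conjecture~1.3]{LN}. It states that, on a compact set not containing the identity, $d$ is $(C/\delta)$-Lipschitz on the points at distance at least $\delta$ from the abnormal set. This turns out to be false.

\begin{theorem}\label{lipschitz}
Conjecture 1.3 of \cite{LN} holds for polyhedral norms. For every $k\ge2$ there is a sub-Finsler Carnot group of step $2$ and dimension $2k+2$ in which the Lipschitz constant in question is at least $\delta^{-k}/4$ for all small $\delta$.
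\end{theorem}

The strategy is as follows. Instead of the distance from a point to the abnormal set, we measure how far a \emph{curve} is from being abnormal in the step-$2$ quotient, by a number $\sigma$. The endpoint can be moved in that quotient at Lipschitz cost $1/\sigma$. The key estimate, Proposition~\ref{sard}, says that the endpoints of curves with $\sigma\le\kappa$ fill a volume of order at most $\kappa^3$, up to logarithms. It is a quantitative form of the codimension-three theorem of Boarotto, Nalon and Vittone \cite{BNV}, which was first proved for free groups in \cite{LMOPV}. The use of B\'ezout's theorem for near-critical values goes back to Yomdin, see \cite{YC}.

In step $3$ we make no attempt to describe the geodesics. We turn Stoll's reduction of words \cite{Stoll} into a homotopy, which shows that each fibre of the ball over the step-$2$ quotient is a union of boundedly many intervals. A topological argument then shows that words in $S$ reach all lattice points in these intervals, except close to their ends.

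We stress that this does not settle \eqref{growth} for all groups of class $3$. If $\dim V_3\ge2$, the fibres still have boundedly many components, but this no longer controls their boundaries. Nor do we prove rectifiability of spheres in step $3$ or higher.

\section{Sub-Finsler Carnot groups of step at most 3}\label{sec:setting}

Let $V_1\oplus V_2\oplus V_3$ be a stratified Lie algebra with $m:=\dim V_2\ge1$. We allow $V_3=0$. We identify it with its group $\G$ through the exponential map. Points are written $g=(x,z,w)=(q,w)$, and $q=(x,z)$ is called the \emph{base} of $g$. We fix a Euclidean norm $|\cdot|$ for which the strata are orthogonal, and $\vol$ denotes Lebesgue measure. The dilations $\delta_t(x,z,w)=(tx,t^2z,t^3w)$ multiply volumes by $t^Q$.

Fix a norm $\|\cdot\|$ on $V_1$. A \emph{curve} is a Lipschitz map $\xi\colon[0,T]\to V_1$ with $\xi(0)=0$, extended as a constant after time $T$. Its length for $\|\cdot\|$ is $\ell(\xi)$. Continuity of a family of curves always refers to the uniform norm. The horizontal lift of $\xi$ ends at $E(\xi)=(x,z,w)$, where
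\begin{equation}\label{endpoint}
x=\xi(T),\qquad z=\frac12\int[\xi,\de\xi],\qquad w=\frac12[z,x]+\frac13\int[\xi,[\xi,\de\xi]] .
\end{equation}
By the base of $\xi$ we mean the base of $E(\xi)$. Integration by parts gives
\begin{equation}\label{stability}
|E(\xi)-E(\xi')|\le C_R\sup|\xi-\xi'|\qquad\text{if }\ell(\xi),\ell(\xi')\le R .
\end{equation}
The function $d(g)=\min\{\ell(\xi):E(\xi)=g\}$ is continuous and proper, and $d(\delta_tg)=td(g)$; see \cite{Montgomery}. Constants $C,c>0$ may change from line to line. They depend only on the fixed data, and on $R$ when it is present.

We identify $\omega\in V_2^*$ with the skew-symmetric operator on $V_1$ defined by $\langle\omega a,b\rangle=\omega([a,b])$. This identification is injective, and $|\omega|$ denotes the operator norm. Set
\[
\sigma(\xi):=\min_{|\omega|=1}\ \max_t|\omega\,\xi(t)| .
\]
In step $2$, a curve is abnormal exactly when $\sigma(\xi)=0$, see \cite{LMOPV}. The abnormal set $\abn$ is the set of endpoints of such curves.

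The next lemma moves the base of a curve by inserting segments and their reverses, as in \cite[Section~5]{LN}. We need a version that is continuous in a parameter.

\begin{lemma}\label{correction}
Let $\mathcal S\subset V_1$ be a finite symmetric spanning set of vectors with $\|a\|\le1$. Let $(\xi_\theta)_{\theta\in[0,1]}$ be a continuous family of $1$-Lipschitz curves on $[0,T]$, with $T\le R$. Suppose that they all have base $q$ and that $\sigma(\xi_\theta)\ge\kappa>0$.

For $|q'-q|\le R$ there are curves $\xi_{\theta,q'}$ with base $q'$, depending continuously on $(\theta,q')$, which are obtained from $\xi_\theta$ by inserting finitely many segments with velocities in $\mathcal S$. Both the total inserted time and $\sup|\xi_{\theta,q'}-\xi_\theta|$ are at most $C|q'-q|/\kappa$.
\end{lemma}

\begin{proof}
Note that $\kappa\le C$. Write $x'-x$ in a fixed basis contained in $\mathcal S$, and append the corresponding segments. It remains to change the second coordinate by a vector $\zeta$ that depends continuously on $q'$, does not depend on $\theta$, and satisfies $|\zeta|\le C|q'-q|$.

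Fix $\theta$. The symmetric set $Y=\{[a,\xi_\theta(t)]:a\in\mathcal S,\ t\in[0,T]\}$ has support function at least $c\kappa|\omega|$. Its convex hull therefore contains a ball of radius $c\kappa$. Choose $m$ elements of $Y$ with maximal determinant in absolute value. By Cramer's rule, all elements of $Y$ have coordinates in $[-1,1]$ in this basis. Hence $\zeta$ has coordinates at most $C|\zeta|/\kappa$. The same $m$ pairs $(a,t)$ work for nearby values of $\theta$, after doubling $C$.

A partition of unity now gives finitely many pairs $(a_j,t_j)$, with $t_1\le t_2\le\cdots$, and continuous functions $c_j(\theta,q')$ such that
\[
\sum_jc_j[a_j,\xi_\theta(t_j)]=\zeta,\qquad\sum_j|c_j|\le C|\zeta|/\kappa .
\]
For $j=1,2,\dots$ in turn, insert the segment $c_ja_j$ at the beginning of the curve, and the segment $-c_ja_j$ just after the original time $t_j$ and after all previous insertions at that time. This conjugates an initial arc with displacement $\xi_\theta(t_j)$. It therefore preserves the first coordinate and adds exactly $c_j[a_j,\xi_\theta(t_j)]$ to the second. The uniform distance from $\xi_\theta$ is at most a constant times the inserted time.
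\end{proof}

\section{Almost abnormal curves and Minkowski content}\label{sec:sard}

Let $A^R_\kappa\subset V_1\oplus V_2$ be the set of bases of the curves with $\ell(\xi)\le R$ and $\sigma(\xi)\le\kappa$. It is compact, by the Arzel\`a--Ascoli theorem and \eqref{stability}.

\begin{proposition}\label{sard}
For $0<\kappa\le1$,
\[
\vol\{q:\dist(q,A^R_\kappa)\le\kappa\}\le C\kappa^3\log^m(2/\kappa).
\]
\end{proposition}

\begin{proof}
Put $\Lambda=1/\kappa$ and call the set in the statement $A$. We identify $\bigwedge^2V_1$ with the skew-symmetric operators through $a\wedge b=a\otimes b-b\otimes a$. Let $\beta\colon\bigwedge^2V_1\to V_2$ be the bracket, and let $|\cdot|_2$ be the Hilbert--Schmidt norm.

For $\omega\in V_2^*$ let $P_\omega=(1-\omega^2)^{1/2}$, so that $|P_\omega v|^2=|v|^2+|\omega v|^2$. Define the symmetric convex bodies
\[
\mathcal Z_\omega=\beta\{Z:|P_\omega Z|_2\le1\},\qquad
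\mathcal B_\omega=\{x:|P_\omega x|\le1\}\times\mathcal Z_\omega,
\]
\[
\mathcal C_\omega=\{\eta\in V_2^*:|\eta v|\le\tfrac12|P_\omega v|\text{ for all }v\in V_1\}.
\]

\emph{Step 1: each point of $A$ lies in $C\mathcal B_\omega$ for some $\omega$ with $|\omega|=\Lambda$.} If $\sigma(\xi)\le\kappa$, there is such an $\omega$ with $|\omega\xi(t)|\le1$ for all $t$. The base of $\xi$ is $(x,\beta Z)$, where
\[
Z=\frac12\int\xi\wedge\de\xi=\int\xi\otimes\de\xi-\frac12\,x\otimes x .
\]
So $|P_\omega x|$ and $|P_\omega Z|_2$ are bounded. Since $|P_\omega|\le2\Lambda$, the ball of radius $\kappa$ is also contained in $C\mathcal B_\omega$.

\emph{Step 2: averaging over $\omega$.} Let $|\omega|=\Lambda$ and $\omega'\in\omega+\mathcal C_\omega$. Then $|P_{\omega'}v|\le\frac32|P_\omega v|$ for all $v$. Hence $\mathcal B_\omega\subset\frac32\mathcal B_{\omega'}$ and $\mathcal C_{\omega'}\subset\frac32\mathcal C_\omega$. Moreover, $\omega'$ lies in $\Omega=\{\Lambda/4\le|\omega'|\le2\Lambda\}$. By Step 1, every $q\in A$ therefore satisfies
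\[
\int_\Omega\frac{\mathbf 1_{C\mathcal B_{\omega'}}(q)}{\vol\mathcal C_{\omega'}}\,\de\omega'\ge(2/3)^m .
\]
Now let $\omega\in\Omega$. The top singular value of a skew-symmetric operator has multiplicity at least two, so $\det P_\omega\ge c\Lambda^2$. The body $\mathcal C_\omega$ contains $\omega/2$ and the ball of radius $1/2$, so $\vol\mathcal C_\omega\ge c\Lambda$. Integrating in $q$, we obtain
\begin{equation}\label{average}
\vol A\le C\int_\Omega\frac{\vol\mathcal B_\omega}{\vol\mathcal C_\omega}\,\de\omega\le C\kappa^3\int_\Omega\vol\mathcal Z_\omega\,\de\omega .
\end{equation}

\emph{Step 3: $\vol\mathcal Z_\omega$ is controlled by Jacobians of resolvents.} Let $\omega\in\Omega$. Take a complex orthonormal basis in which $\omega$ is diagonal, with eigenvalues $is_j$, and put $p_j=(1+s_j^2)^{1/2}$. Suppose $|P_\omega Z|_2\le1$. Since $Z$ is skew-Hermitian, its entries satisfy $|Z_{jk}|\le1/\max(p_j,p_k)$. So the support function of $\mathcal Z_\omega$ at $\eta\in V_2^*$ is at most
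\[
C\max_{j,k}\frac{|\eta_{jk}|}{\max(p_j,p_k)} .
\]
For $t\ge1$ consider the map $F_t(\omega)=t(t-\omega)^{-1}$, whose values have operator norm at most $1$. Its differential is $DF_t(\omega)\eta=t(t-\omega)^{-1}\eta(t-\omega)^{-1}$. If $t$ is a power of $2$ between $\max(p_j,p_k)$ and $2\max(p_j,p_k)$, then $t\le6\Lambda$ and
\[
|(DF_t(\omega)\eta)_{jk}|=\frac{t\,|\eta_{jk}|}{|t-is_j|\,|t-is_k|}\ge\frac{|\eta_{jk}|}{4\max(p_j,p_k)} .
\]
Let $\mathcal F$ be the family of all entries of the maps $F_t$ in a fixed real orthonormal basis, where $t$ ranges over the powers of $2$ in $[1,6\Lambda]$. Then $\#\mathcal F\le C\log(2\Lambda)$. Regarding $Df(\omega)$ as an element of $V_2$, we have shown that
\[
\mathcal Z_\omega\subset C\operatorname{conv}\{\pm Df(\omega):f\in\mathcal F\}.
\]
Choosing $m$ of these vectors with maximal determinant, as in Lemma~\ref{correction}, we get
\[
\vol\mathcal Z_\omega\le C\sum_{f_1,\dots,f_m\in\mathcal F}|\det D(f_1,\dots,f_m)(\omega)| .
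\]
Each $(f_1,\dots,f_m)$ is a rational map $V_2^*\to[-1,1]^m$ whose numerators and denominators have degree at most $\dim V_1$. By B\'ezout's theorem, a point has at most $(\dim V_1)^m$ preimages at which the Jacobian is nonzero. By the area formula, each term in the sum has integral at most $C$. Thus the last integral in \eqref{average} is at most $C\log^m(2\Lambda)$.
\end{proof}

\section{The fibres of the ball}\label{sec:fibres}

In this section the norm is polyhedral. We fix a finite alphabet $S$ and a map $\pi\colon S\to V_1$ whose image is symmetric, contains $0$, and has the unit ball of $\|\cdot\|$ as its convex hull. A \emph{real word of duration $T$} is a curve on $[0,T]$ made of finitely many \emph{blocks}. Each block is labelled by a letter $s$ and has constant velocity $\pi s$. A real word can be made longer by appending a block of velocity $0$.

Let $U_T$ be the set of endpoints of real words of duration $T$. Then
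\begin{equation}\label{density}
\{d<T\}\subset U_T\subset\{d\le T\}.
\end{equation}
Indeed, a $1$-Lipschitz curve is a uniform limit of real words of the same duration, and each $U_t$ with $t>0$ is a neighbourhood of the identity by the Chow--Rashevskii theorem.

\begin{lemma}\label{components}
There is $N$ with the following properties, for all $T$ and $q$. The space of real words of duration $T$ and base $q$ has at most $N$ path components. Each component contains a real word with at most $N$ blocks.
\end{lemma}

\begin{proof}
Fix a real word and a letter $s$. Vary the durations of the blocks labelled $s$, keeping the other blocks fixed. Since $[\pi s,\pi s]=0$, the base and the total duration are affine functions of these variables. The nonnegative values that preserve $q$ and $T$ thus form a compact polytope, cut out of an orthant by $N_0=1+\dim V_1+m$ equations. A vertex of this polytope has at most $N_0$ nonzero coordinates. We move linearly to a vertex and delete the empty blocks.

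Doing this for each letter in turn, we reach a real word with at most $N_0\,\#S$ blocks. There are finitely many label sequences of that size. For each of them, the admissible durations form a semialgebraic family parametrized by $(q,T)$. The members of such a family have a uniformly bounded number of path components \cite[Chapter~9]{BCR}.
\end{proof}

For the rest of the section we assume $\dim V_3=1$ and identify $V_3$ with $\R$. By Lemma~\ref{components}, the fibre
\[
J_T(q):=\{w:(q,w)\in U_T\}
\]
is a union of at most $N$ intervals, namely the images of the path components.

We need one more measure of nondegeneracy. For $a\in V_1$ let $\mu_1(a)$ be the norm of $[a,\cdot\,]\colon V_2\to V_3$. For $z\in V_2$ let $\mu_2(z)$ be the norm of $[\,\cdot\,,z]\colon V_1\to V_3$. Both seminorms are nonzero, so the kernel of $\mu(x,z):=\max\{\mu_1(x),\mu_2(z)\}$ has codimension at least $2$.

\begin{lemma}\label{goh}
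If $\xi$ has base $q$ and $\ell(\xi)\le R$, then $\mu(q)\le C\max_t\mu_1(\xi(t))$.
\end{lemma}

\begin{proof}
The bound on $\mu_1(x)$ is clear. For $a\in V_1$, the Jacobi identity and an integration by parts give
\[
2[a,z]=\int[[a,\xi],\de\xi]+\int[\xi,[a,\de\xi]]=2\int[\xi,[a,\de\xi]]-[x,[a,x]] .\qedhere
\]
\end{proof}

For $\kappa>0$ define the compact set
\[
M^R_\kappa:=\{q:\ |q|\le R,\ \text{and either }\mu(q)\le\kappa\text{ or }\dist(q,A^R_\kappa)\le\kappa\}.
\]
By Proposition~\ref{sard}, $\vol M^R_\kappa\le C\kappa^2$. Moreover $\delta_tM^R_\kappa\subset M^{4R}_{4\kappa}$ for $0<t\le2$.

We now fix $R\ge2$ so large that $D:=\{|q|\le R\}$ contains the $1$-neighbourhood of the set of bases of $\{d\le2\}$. For $q\in D$ and $a>0$ put
\[
\lambda(q):=\inf\{\kappa>0:q\in M^R_\kappa\},\qquad\eta_a(q):=\min\{1,a/\lambda(q)\}.
\]
Then $\lambda(q)\le\mu(q)\le C$. By definition, every curve $\xi$ with $\ell(\xi)\le2$ and base $\bar q$ satisfies
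\begin{equation}\label{level}
\lambda(q)\le\max\{\sigma(\xi),|q-\bar q|\}.
\end{equation}

\begin{lemma}\label{annulus}
For $a>0$ we have
\[
\int_D\eta_a\le Ca\qquad\text{and}\qquad\vol\{(q,w):q\in D,\ |d(q,w)-1|\le\eta_a(q)\}\le Ca .
\]
\end{lemma}

\begin{proof}
For $\eta\le1$ let $Y=\{(q,w):q\in M^R_\kappa,\ |d(q,w)-1|\le\eta\}$. We claim that $\vol Y\le C\eta\kappa^2$. This is clear if $\eta\ge1/2$. Otherwise let $Y'$ be the set of points of $B$ that are dilates of points of $Y$. The dilation factors are at most $2$, so the bases of $Y'$ lie in $M^{4R}_{4\kappa}$, and $\vol Y'\le C\kappa^2$. By homogeneity,
\[
\vol Y\le\bigl((1+\eta)^Q-(1-\eta)^Q\bigr)\vol Y',
\]
which proves the claim.

The set $\{\lambda=0\}$ is null. For dyadic $\kappa\le C$, the set $\{\kappa/2\le\lambda<\kappa\}$ is contained in $M^R_\kappa$, and on it $\eta_a\le\min\{1,2a/\kappa\}$. It therefore contributes at most $Ca\kappa$ to each of the two quantities. Summing over $\kappa$ gives the lemma.
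\end{proof}

We define two sets $J^-_a(q)\subset J^+_a(q)\subset\R$, writing $\eta=\eta_a(q)$.
\begin{itemize}
\item If $\eta<1$, then $J^+_a(q)$ is the closed $\eta$-neighbourhood of $J_{1+\eta}(q)$. The set $J^-_a(q)$ is obtained by taking the at most $N$ intervals that make up $J_{1-\eta}(q)$, and keeping from each the points at distance more than $\eta$ from both ends.
\item If $\eta=1$, then $J^-_a(q)$ is empty, and $J^+_a(q)$ is a fixed bounded interval containing the third coordinates of all points within distance $1$ of $B$.
\end{itemize}
Each of these sets is a union of at most $N$ intervals. By \eqref{density},
\begin{equation}\label{lengths}
\begin{aligned}
\vol J^+_a(q)&\le j^+_a(q):=\vol\{w:d(q,w)\le1+\eta\}+C\eta,\\
\vol J^-_a(q)&\ge j^-_a(q):=\vol\{w:d(q,w)<1-\eta\}-C\eta .
\end{aligned}
\end{equation}
Lemma~\ref{annulus} gives
\begin{equation}\label{integrals}
\int_Dj^\pm_a=\vol B+O(a).
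\end{equation}

\begin{proposition}\label{outer}
There is $K_0\ge1$ such that, if $0<a\le1$ and $\dist((q,w),B)<a/K_0$, then $q\in D$ and $w\in J^+_a(q)$.
\end{proposition}

\begin{proof}
Clearly $q\in D$. We may assume that $\eta=\eta_a(q)<1$, that is, $\lambda(q)>a$. By \eqref{density}, some real word $\xi$ of duration $1$ ends within $a/K_0$ of $(q,w)$. By \eqref{level}, $\sigma(\xi)\ge\lambda(q)$. Lemma~\ref{correction} turns $\xi$ into a real word with base $q$, adding a time at most $C\eta/K_0$. For large $K_0$ this time is at most $\eta$. By \eqref{stability}, the new third coordinate is then within $C\eta/K_0\le\eta$ of $w$.
\end{proof}

\section{Words, lattice points and growth}\label{sec:words}

\subsection{Discretizing families of curves}

Let $\Gamma$ and $S$ be as in Theorem~\ref{main}. For now, assume that $\Gamma$ is torsion-free. We view $\Gamma$ as a lattice in its Malcev completion \cite{Raghunathan}, and identify the latter with its Lie algebra $\n$. The ideal $[\n,[\n,\n]]$ has dimension one, so it is central. Choose a splitting
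\[
\n=V_1\oplus V_2\oplus V_3,\qquad V_2\oplus V_3=[\n,\n],\qquad V_3=[\n,[\n,\n]] .
\]
The associated graded bracket defines a Carnot group $\G$ on the same vector space. Let $\pi$ be the projection onto $V_1$. The \emph{limit distance} is the sub-Finsler distance on $\G$ for the norm with unit ball $\operatorname{conv}\pi(S)$. Thus $d(\gamma)$ is defined for $\gamma\in\Gamma$, and Section~\ref{sec:fibres} applies. If $\Gamma$ has torsion, $d(\gamma)$ is defined through the quotient by the torsion subgroup.

Put $\Gamma_2=\Gamma\cap[\n,\n]$ and $\Gamma_3=\Gamma\cap V_3$. The groups $\pi(\Gamma)$, $\Gamma_2/\Gamma_3$ and $\Gamma_3$ are lattices in $V_1$, $V_2$ and $V_3$. We choose the Euclidean norm so that they have covolume $1$; in particular $\Gamma_3=\Z$. Let $F_1,F_2$ be bounded fundamental domains for the first two.

Fix a large integer $n$ and put $\eps=1/n$. To each base $q_0$ of a point of $\delta_\eps\Gamma$ we attach the \emph{cell} $q_0+\eps F_1\times\eps^2F_2$. These cells tile $V_1\oplus V_2$. They have volume $\eps^{Q-3}$ and lie within $C\eps$ of $q_0$. The points of $\delta_\eps\Gamma$ with base $q_0$ have third coordinates forming a coset of $\eps^3\Z$.

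For a word $v=s_1\cdots s_k$ in $S$ with $k\le2n$, let $\langle v\rangle\in\delta_\eps\Gamma$ be the dilate of its value in $\Gamma$. Let $\xi_v$ be the real word with blocks $s_1,\dots,s_k$, each of duration $\eps$. We use two facts.

First, $\langle v\rangle$ and $E(\xi_v)$ have the same first coordinate, and
\begin{equation}\label{graded}
|\langle v\rangle-E(\xi_v)|\le C\eps .
\end{equation}
Indeed, the Baker--Campbell--Hausdorff formula for $s_1\cdots s_k$ has $O(k^j)$ brackets of length $j$, with bounded coefficients. In the $V_j$-component, the brackets of length $j$ agree with their graded counterparts for $\pi s_1,\dots,\pi s_k$. The shorter ones contribute $O(k^{j-1})$.

Second, suppose that $v'$ is obtained from $v$ by replacing a subword of bounded length by another one of bounded length with the same image under $\pi$. Then
\begin{equation}\label{local}
|\langle v'\rangle-\langle v\rangle|\le C\eps^2 .
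\end{equation}
Indeed, the value of $v$ is multiplied by $uyu^{-1}$, where $u$ is a prefix and $y\in\Gamma_2$ is bounded. This changes the second coordinate by $O(1)$ and the third by $O(n)$.

Rounding a real word moves its endpoint by $O(\eps)$. The next lemma says that a whole family can be rounded with jumps of size only $O(\eps^2)$.

\begin{lemma}\label{rounding}
There is $C_1$ with the following property. Let $\Theta$ be a box of dimension $m+1$. Let $(\xi_\theta)_{\theta\in\Theta}$ be a continuous family of real words of duration $T\le1$, all ending at the same point $x_0\in\eps\,\pi(\Gamma)$ of $V_1$. Then there is a continuous map $\Phi\colon\Theta\to\{x_0\}\times V_2\times V_3$ such that, for every $\theta$:
\begin{enumerate}
\item $|\Phi(\theta)-E(\xi_\theta)|\le C_1\eps$;
\item there is a word $v$ with at most $nT+C_1$ letters such that $\langle v\rangle$ has first coordinate $x_0$ and $|\langle v\rangle-\Phi(\theta)|\le C_1\eps^2$.
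\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\lceil nT\rceil$ and pad the real words to duration $L\eps$. For each such real word $\xi$ there is a word $v$ with $L$ letters and $\sup|\xi_v-\xi|\le C\eps$. To find it, call \emph{deficit} of a letter at step $j$ the time that $\xi$ spends on it up to time $j\eps$, minus $\eps$ times the number of its uses so far. At each step choose a letter of largest deficit. After each choice the deficits sum to zero and all exceed $-\eps$, so they are all $O(\eps)$.

Triangulate $\Theta$ so finely that the curves over each simplex are within $\eps$ of one another. Number the vertices $p=1,2,\dots$, and choose a word $v^p$ as above for each vertex. If $\theta$ has barycentric coordinates $b_p$, define the \emph{cuts}
\[
n_0=0,\qquad n_p=\lfloor L(b_1+\dots+b_p)\rfloor .
\]
Let $v(\theta)$ be the concatenation, over $p$, of the letters of $v^p$ with indices in $(n_{p-1},n_p]$. At most $m+2$ of these portions are nonempty. Before each nonempty portion, insert a word of bounded length that moves the current position in $\pi(\Gamma)$ to the position of $v^p$ after $n_{p-1}$ letters. At the end, insert a word of bounded length that moves the position to $nx_0$. This is possible because all the displacements involved are bounded elements of $\pi(\Gamma)$.

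The word $v(\theta)$ has at most $L+C$ letters, and its curve stays within $C\eps$ of $\xi_\theta$. By \eqref{stability} and \eqref{graded}, $|\langle v(\theta)\rangle-E(\xi_\theta)|\le C\eps$.

There is $r>0$ such that, if $|\theta-\theta'|<r$, the corresponding cuts differ by at most $1$. The cuts of $\theta$ take at most $m+3$ distinct values. At indices more than $2$ away from these values, $v(\theta)$ and $v(\theta')$ follow the same word $v^p$, and they do so from the same position in $\pi(\Gamma)$. The two words therefore differ by a bounded number of replacements as in \eqref{local}. Hence
\[
|\langle v(\theta)\rangle-\langle v(\theta')\rangle|\le C\eps^2 .
\]
Take a partition of unity $(\chi_i)$ subordinate to balls of radius $r$ with centres $\theta_i\in\Theta$, and set $\Phi=\sum_i\chi_i\,\langle v(\theta_i)\rangle$. Then $|\Phi(\theta)-\langle v(\theta)\rangle|\le C\eps^2$ for all $\theta$.
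\end{proof}

\begin{proposition}\label{inner}
For every sufficiently large constant $K$ and $a=K\eps$, the following holds. Let $g=(q_0,w)\in\delta_\eps\Gamma$ and let $q\in D$ belong to the cell of $q_0$. If $w\in J^-_a(q)$, then $d(g)\le1$ and $g\in\delta_\eps S^n$.
\end{proposition}

\begin{proof}
Write $q_0=(x_0,z_0)$, $\lambda=\lambda(q)$ and $\eta=\eta_a(q)$. Since $J^-_a(q)$ is nonempty, $\eta=K\eps/\lambda<1$. No constant in this proof depends on $K$.

\emph{Step 1: a family of real words.} By the definition of $J_a^-(q)$, there is a path $(\xi_\theta)_{\theta\in[0,1]}$ of real words of duration $1-\eta$ and base $q$, whose third coordinate is less than $w-\eta$ at $\theta=0$ and greater than $w+\eta$ at $\theta=1$. By \eqref{level}, $\sigma(\xi_\theta)\ge\lambda$ for all $\theta$.

Let $\zeta$ range over the cube $[-C_1\eps,C_1\eps]^m$, in orthonormal coordinates on $V_2$. Lemma~\ref{correction} gives a continuous family of real words $\xi_{\theta,\zeta}$ with base $(x_0,z_0+\zeta)$. The inserted time is at most $C\eps/\lambda=C\eta/K$. For large $K$ we can therefore pad all these words to duration $1-\eta/2$. By \eqref{stability}, we may also assume that the third coordinates have changed by at most $\eta/2$. The intermediate value theorem, applied for $\zeta=0$, gives $d(g)\le1$.

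\emph{Step 2: a word that almost reaches $g$.} Let $\Phi(\theta,\zeta)$ be the map given by Lemma~\ref{rounding}. On the faces $\zeta_i=\pm C_1\eps$, the $i$-th $V_2$-coordinate of $\Phi-g$ is respectively nonnegative and nonpositive. Since $\lambda\le C$, we have $C_1\eps\le\eta/2$ for large $K$. So the third coordinate of $\Phi-g$ is nonpositive for $\theta=0$ and nonnegative for $\theta=1$. By the Poincar\'e--Miranda theorem, $\Phi$ takes the value $g$. Hence there is a word $v$ with at most $n-K/(2\lambda)+C_1$ letters such that $\langle v\rangle$ has first coordinate $x_0$ and lies within $C_1\eps^2$ of $g$.

\emph{Step 3: reaching $g$ exactly.} Let $\gamma=\delta_ng\in\Gamma$. The value of $v$ differs from $\gamma$ by $O(1)$ in the second coordinate and by $O(n)$ in the third. After appending a bounded word that represents an element of $\Gamma_2$, we may assume that the difference is an element $e\in\Gamma_3=\Z$ with $|e|\le Cn$.

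By \eqref{graded}, the base of $\xi_v$ is within $C\eps$ of $q$. Since $\mu(q)\ge\lambda>K\eps$, the value of $\mu$ at this base is at least $\lambda/2$ for large $K$. Fix a finite symmetric subset of $\Gamma_2$ that spans $V_2$ modulo $V_3$. By Lemma~\ref{goh}, there are an element $y$ of this subset and a prefix $u$ of $v$ such that
\[
h(u):=[y,\pi u]\ge c\lambda n .
\]
Here $h(u)\in\Z$ is the group commutator of $y$ and $u$. Replacing $u$ by $y^juy^{-j}$ adds $jh(u)$ to the third coordinate and changes nothing else.

Write $e=jh(u)+e'$ with $0\le e'<h(u)$. Then $|j|\le C/\lambda$. The function $h$ vanishes on the empty prefix and changes by $O(1)$ with each letter. So $u=u'u''$ with $|h(u')-e'|\le C$. We replace the prefix $u$ by
\[
y^j\,(yu'y^{-1})\,u''\,y^{-j}.
\]
The remaining error is a bounded element of $\Gamma_3$, and we remove it by appending a bounded word. This step adds at most $C/\lambda$ letters. For large $K$ the final word has at most $n$ letters.
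\end{proof}

\subsection{Final proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $\Gamma$ is torsion-free. Let
\[
X=\delta_\eps S^n,\qquad X'=B\cap\delta_\eps\Gamma .
\]
By \eqref{graded}, both sets lie within $C\eps$ of $B$. Choose $K$ large, independently of $n$, and put $a=K\eps$. For large $n$, the cells of the bases of all points of $X\cup X'$ are contained in $D$.

For $q\in D$, let $q_0$ be the base whose cell contains $q$. Let $X_q$ and $X'_q$ be the sets of third coordinates of the points of $X$ and $X'$ with base $q_0$. By Proposition~\ref{outer}, both are contained in $J^+_a(q)$. By Proposition~\ref{inner}, both contain all points of the relevant coset of $\eps^3\Z$ that lie in $J^-_a(q)$. Since each of $J^\pm_a(q)$ is a union of at most $N$ intervals, \eqref{lengths} gives
\[
j^-_a(q)-N\eps^3\le\eps^3\,\#X_q\le j^+_a(q)+N\eps^3,
\]
\[
\eps^3\,\#(X_q\triangle X'_q)\le j^+_a(q)-j^-_a(q)+2N\eps^3 .
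\]
We integrate over $q\in D$, using \eqref{integrals} and the fact that cells have volume $\eps^{Q-3}$. This yields
\begin{equation}\label{final}
\#S^n=\vol(B)\,n^Q+O(n^{Q-1}),\qquad
\#\bigl(S^n\triangle\{\gamma\in\Gamma:d(\gamma)\le n\}\bigr)=O(n^{Q-1}).
\end{equation}
The first estimate is \eqref{growth}.

For $\gamma\in S^n$ we have $d(\gamma)\le Cn$. So $\bigl||\gamma|_S-d(\gamma)\bigr|$ is at most $1$ plus the number of integers $1\le k\le Cn$ for which $\gamma\in S^k\triangle\{d\le k\}$. Summing the second estimate in \eqref{final} over these $k$ gives \eqref{mean}.

In general, the torsion elements of $\Gamma$ form a finite normal subgroup. The word length of an element exceeds that of its image in the quotient by a bounded nonnegative amount. Both \eqref{growth} and \eqref{mean} therefore pass from the quotient to $\Gamma$.
\end{proof}

\begin{remark}\label{optimal}
In $\Gamma\times\Z/2\Z$, the generating sets $S\times\Z/2\Z$ and $(S\times\{0\})\cup\{(1,1)\}$ have balls of cardinality $2\,\#S^n$ and $\#S^n+\#S^{n-1}$. The leading terms agree, and the difference $\#S^n-\#S^{n-1}$ is not $o(n^{Q-1})$. So $O$ cannot be replaced by $o$ in Theorem~\ref{main}.
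\end{remark}

\begin{proof}[Proof of Theorem~\ref{regularity}]
(1) Fix $R>1$. For $d(g)<R$ put $\kappa(g)=\min\{\kappa\ge0:g\in A^R_\kappa\}$. This function is lower semicontinuous, and it is positive outside the compact set $A^R_0$. Applying Lemma~\ref{correction} to a geodesic from the identity to $g$, we get
\[
d(g')\le d(g)+C\,\frac{|g'-g|}{\kappa(g)}\qquad\text{for }|g'-g|\le R .
\]
So $d$ is locally Lipschitz on $\{d<R\}\setminus A^R_0$, with $|\nabla d|\le C/\kappa$ almost everywhere. Proposition~\ref{sard} gives the stated bound for the distribution of $|\nabla d|$, and hence its $p$-integrability for $p<3$.

The same proposition shows that $\mathcal H^{k}(A^R_0)=0$, where $k=\dim\G-1$. Thus almost every line parallel to a coordinate axis misses $A^R_0$, and $d\in W^{1,p}(\{d<R\})$. By the coarea formula and \cite[3.2.15]{Federer}, for almost every $t<R$ the set $\{d=t\}\setminus A_0^R$ is countably $\mathcal H^k$-rectifiable and has finite measure. So is $\{d=t\}$. Dilations and translations transfer the conclusion to all spheres.

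(2) It is enough to consider small $\eps$. Put $a=K_0\eps$. By Proposition~\ref{outer}, \eqref{lengths} and \eqref{integrals}, the open $\eps$-neighbourhood of $B$ has volume at most $\vol B+C\eps$. The functions $\max\{0,1-\dist(\cdot,B)/\eps\}$ converge in $L^1$ to the indicator of $B$, and they have bounded total variation. Hence $B$ has finite perimeter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lipschitz} for polyhedral norms]
Let $\G$ have step $2$. Let $g,g'$ lie in a fixed compact set, with $\dist(g,\abn)\ge\delta$. By \eqref{density} and Lemma~\ref{components}, $g$ is the endpoint of a real word $\xi$ with at most $N$ blocks and with duration arbitrarily close to $d(g)$.

Delete the blocks of duration less than $c\delta$. If $c$ is small, \eqref{stability} shows that the endpoint moves by less than $\delta$, so the new curve is not abnormal. Thus no $\omega\ne0$ annihilates the velocities of all the remaining blocks. There are only finitely many sets of letters, so for each $\omega$ with $|\omega|=1$ one of these blocks has $|\omega\,\pi s|\ge c'$. Along this block $\omega\xi$ changes by at least $cc'\delta$. Therefore $\sigma(\xi)\ge cc'\delta/2$, and Lemma~\ref{correction} gives $d(g')\le d(g)+C|g'-g|/\delta$.
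\end{proof}

\subsection{A counterexample to the Lipschitz estimate}

The following example completes the proof of Theorem~\ref{lipschitz}.

\begin{example}
Let $k\ge2$, let $H$ be the nilpotent Jordan block of size $k$, and put $M(a)=a_2I-a_1H$ for $a=(a_1,a_2)\in\R^2$. Take $V_1=\R^2\oplus\R^k$ and $V_2=\R^k$, with
\[
[(a,b),(a',b')]=M(a)b'-M(a')b,\qquad\|(a,b)\|=|a|+|b| .
\]
If a curve $(a(\cdot),b(\cdot))$ is abnormal, then some $\omega\ne0$ satisfies $M(a(t))^{\mathsf T}\omega=0$ for all $t$. Since $\det M(a)=a_2^k$, we get $\abn\subset\{a_2=0\}$.

For small $\delta>0$ let $a_\delta=(\sqrt{1-\delta^2},\delta)$. One entry of $M(a_\delta)^{-1}$ equals $(1-\delta^2)^{(k-1)/2}\delta^{-k}$. So there is a unit vector $\omega\in\R^k$ with $s:=|M(a_\delta)^{\mathsf T}\omega|\le2\delta^k$, and $s>0$. Consider the points
\[
g_t=\bigl((a_\delta,0),\,t\omega\bigr),\qquad 0\le t\le1 .
\]
They lie in the compact set $\{1\le|g|\le2\}$, they are at distance at least $\delta$ from $\abn$, and $d(g_0)=1$.

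Let $(a(\cdot),b(\cdot))$ be a geodesic to $g_t$, of length $1+l$. Then $l\to0$ as $t\to0$. The curve $a(\cdot)$ has length between $1$ and $1+l$, so it stays within $C\sqrt l$ of the segment $[0,a_\delta]$. The curve $b(\cdot)$ is closed and has length at most $l$. By \eqref{endpoint} and an integration by parts,
\[
t=\int\bigl\langle M(a)^{\mathsf T}\omega,\de b\bigr\rangle\le(s+C\sqrt l)\,l .
\]
For all sufficiently small $t>0$ it follows that
\[
d(g_t)-d(g_0)=l\ge\frac t{2s}\ge\frac{|g_t-g_0|}{4\delta^k}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BNV} F.~Boarotto, L.~Nalon and D.~Vittone, \emph{The Sard problem in step 2 and in filiform Carnot groups}, ESAIM Control Optim. Calc. Var. 28 (2022); arXiv:2203.16360.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BLD} E.~Breuillard and E.~Le Donne, \emph{On the rate of convergence to the asymptotic cone for nilpotent groups and subFinsler geometry}, Proc. Natl. Acad. Sci. USA 110 (2013), 19220--19226.

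\bibitem{Federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Gianella} V.~Gianella, \emph{On the asymptotics of the growth of nilpotent groups}, doctoral thesis, ETH Z\"urich, 2017.

\bibitem{LMOPV} E.~Le Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu and D.~Vittone, \emph{Sard property for the endpoint map on some Carnot groups}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1639--1666.

\bibitem{LN} E.~Le Donne and L.~Nalon, \emph{Euclidean rectifiability of sub-Finsler spheres in free-Carnot groups of step 2}, arXiv:2403.10196.

\bibitem{LNNR} E.~Le Donne, L.~Nalon, S.~Nicolussi Golo and S.-Y.~Ryoo, \emph{Asymptotics of Riemannian Lie groups with nilpotency step 2}, arXiv:2503.00560.

\bibitem{Montgomery} R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, American Mathematical Society, 2002.

\bibitem{Pansu} P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

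\bibitem{Raghunathan} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Stoll} M.~Stoll, \emph{On the asymptotics of the growth of 2-step nilpotent groups}, J. London Math. Soc. (2) 58 (1998), 38--48.

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Mathematics 1834, Springer, 2004.

\end{thebibliography}

\end{document}
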